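\documentclass{amsart}
\usepackage[centering]{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KC}{K_{\mathrm C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title[Universal tail profile of bulk Gaussian multiplicative chaos]{Universal tail profile of bulk Gaussian multiplicative chaos measures and of their bulk/boundary quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the right tail of the Gaussian multiplicative chaos of a Neumann-type log-correlated field up to the boundary, for every continuous perturbation of the kernel, on any $C^1$ domain and in any dimension. Huang and Liu treated the exact scale-invariant kernel in the half-plane for $\gamma<2$, with a constant given as an expectation. In dimension two we compute this constant in closed form and include the critical value $\gamma=2$. We also find the joint tail of the bulk and boundary masses and, in the subcritical range, the tails of their quotients. The latter have three regimes, and they prove Huang's conjecture on the moment threshold.
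\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the bulk Gaussian multiplicative chaos measure, which in the upper half-plane is
\[
\mu(dz)=\mathrm{Im}(z)^{-\frac{\gamma^2}{2}}e^{\gamma X(z)-\frac{\gamma^2}{2}\E[X(z)^2]}dz,\qquad \E[X(z)X(w)]=-\ln|z-w||z-\overline w|+g(z,w).
\]
It is the area measure of boundary Liouville theory~\cite{HRV}. For $\gamma<2$, the mass of a Carleson cube $Q_r=[-r,r]\times[0,2r]$ has a moment of order $p$ if and only if $p<2/\gamma^2$~\cite{HRV,Hua23}. When $g=0$, Huang and Liu~\cite{HL} sharpened this to
\[
\P[\mu(Q_r)>t]\sim C_{(1,0)}t^{-2/\gamma^2},
\]
where $C_{(1,0)}$ is the expectation of a quotient of two chaos masses. They state without proof an extension to H\"older positive definite $g$. They leave open general kernels, curved boundaries, higher dimensions and the tails of bulk/boundary quotients. We settle these questions and evaluate $C_{(1,0)}$.

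\subsection{Main results}
Let $d\ge2$ and $n=d-1$. Let $D\subset\R^d$ be a domain with $C^1$ boundary and $y(z)=\operatorname{dist}(z,\partial D)$. Let $X$ be a centered Gaussian field on a relatively open set $U\subset\overline D$, with covariance
\begin{equation}\label{eq:K}
K(z,w)=-\ln|z-w|-\tfrac12\ln\big(|z-w|^2+4y(z)y(w)\big)+g(z,w).
\end{equation}
We only assume that $g$ is continuous on $U\times U$. In the half-space $\HH=\R^n\times(0,\infty)$, the first two terms equal $\KC(z,w)=-\ln|z-w||z-\overline w|$, where $\overline w$ is the mirror image of $w$.

The \emph{subcritical range} is $0<\gamma<2$ if $d=2$, and $0<\gamma<\sqrt2$ if $d\ge3$. The second restriction is necessary: for $d\ge3$ and $\sqrt2\le\gamma<\sqrt{2d}$ the mass near the boundary can be infinite (Appendix~\ref{app}). Let $\beta<\sigma$ be the roots of
\[
s^2-\Big(\frac\gamma2+\frac d\gamma\Big)s+n=0 .
\]
For $d=2$ they are $\beta=\gamma/2$ and $\sigma=2/\gamma$. The bulk measure on $U\cap D$ and the boundary measure on $U\cap\partial D$ are
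\[
\mu(dz)=y(z)^{-\frac{\gamma^2}{2}}e^{\gamma X(z)-\frac{\gamma^2}{2}\E[X(z)^2]}dz,\qquad \nu(dv)=e^{\beta X(v)-\frac{\beta^2}{2}\E[X(v)^2]}dv .
\]
In the \emph{critical case} $d=\gamma=2$ we set $\beta=\sigma=1$, and the two measures are the limits of $\mu/(2-\gamma)$ and $\nu/(2-\gamma)$ as $\gamma\uparrow2$ (Section~\ref{sub:crit}).

A \emph{weight} is a bounded Borel function $f\ge0$ on $\overline D$ that has compact support in $U$ and is continuous at almost every point of $\partial D$. The indicator of a Carleson cube is an example.

\begin{theo}[Tail profile of the bulk measure]\label{th:bulk}
In the subcritical range and in the critical case, there is $C_{\gamma,d}\in(0,\infty)$ such that for all $D$, $g$ and all weights $f$,
\[
\lim_{t\to\infty}t^{\sigma/\gamma}\,\P[\mu(f)>t]=C_{\gamma,d}\int_{\partial D}f(v)^{\sigma/\gamma}e^{\frac12\sigma(\sigma-\gamma)g(v,v)}dv .
\]
In dimension two, $C_{2,2}=1$ and, for $\gamma<2$,
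\begin{equation}\label{eq:const}
C_{\gamma,2}=\frac1\pi\left(\frac{\pi\,\Gamma(\gamma^2/4)}{\Gamma(1-\gamma^2/4)}\right)^{2/\gamma^2}\frac{\Gamma(2/\gamma^2)}{\Gamma(4/\gamma^2)} .
\end{equation}
\end{theo}

In particular $C_{(1,0)}=2r\,C_{\gamma,2}$. Theorem~\ref{th:bulk} is a marginal of the next statement. Write $\phi_u(A,L)=\phi(e^{-\gamma u}A,e^{-\beta u}L)$, and let $\cG_k$ be a gamma variable of shape $k$ and scale $1$.

\begin{theo}[Joint tail profile]\label{th:joint}
In the same range, there is a measure $\Lambda$ on $[0,\infty)^2\setminus\{0\}$ with the following properties. It depends only on $(\gamma,d)$, is finite away from the origin, and satisfies $\Lambda(\phi_u)=e^{-\sigma u}\Lambda(\phi)$. For all weights $f,h$ and all bounded continuous $\phi$ vanishing near the origin,
\begin{equation}\label{eq:joint}
\lim_{u\to\infty}e^{\sigma u}\E\big[\phi_u(\mu(f),\nu(h))\big]=\int_{\partial D}e^{\frac{\sigma^2}2g}\int\phi\big(fe^{-\frac{\gamma^2}2g}A,\,he^{-\frac{\beta^2}2g}L\big)\Lambda(dA,dL)\,dv ,
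\end{equation}
where $f,h,g$ stand for $f(v),h(v),g(v,v)$.

For $d=2$, under $\Lambda$ the variable $L$ has density $\frac4{\gamma^2}c_\partial L^{-1-4/\gamma^2}$, and given $L$ the variable $A$ is distributed as $c_{\mathrm a}L^2/\cG_{4/\gamma^2}$. For $\gamma<2$,
\[
c_\partial=\frac1{2\pi}\left(\frac{2\pi}{\Gamma(1-\gamma^2/4)}\right)^{4/\gamma^2},\qquad c_{\mathrm a}=\frac{2^{\gamma^2/2}}{4\sin(\pi\gamma^2/4)},
\]
while $c_\partial=1$ and $c_{\mathrm a}=1/\pi$ for $\gamma=2$.
\end{theo}

For the quotients we take $D=\HH$ and a Carleson cube $Q=I\times[0,\ell]\subset U$, whose base $I$ is a cube of side $\ell$. Put
\[
p_0=\frac{2d}{\gamma^2},\qquad\rho=\gamma p_0,\qquad\theta_c=\frac{\rho-\sigma}{\beta p_0}.
\]
Thus $\theta_c=1$ when $d=2$. For $\theta\le\theta_c$ let $p=\sigma/(\gamma-\beta\theta)$ and $\omega=\frac12(\sigma^2-p(\gamma^2-\theta\beta^2))$.

\begin{theo}[Tail profile of bulk/boundary quotients]\label{th:quot}
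Let $\gamma$ be subcritical, $g$ continuous, $\theta\ge0$ and $Z=\mu(Q)/\nu(I)^\theta$. The following hold as $t\to\infty$, with all constants positive and finite.
\begin{enumerate}
\item If $\theta<\theta_c$, then $\P[Z>t]\sim\Lambda(A>L^\theta)\big(\int_Ie^{\omega g(v,v)}dv\big)\,t^{-p}$.
\item If $\theta=\theta_c$, then $\P[Z>t]\sim c_*\big(\int_Ie^{\omega g(v,v)}dv\big)\,t^{-p_0}\ln t$, where $c_*$ depends only on $(\gamma,d)$.
\item If $\theta>\theta_c$, then $\P[Z>t]\sim c_{\mathrm b}\big(\int_Q\Omega(z)\E[L_z^{-\theta p_0}]dz\big)\,t^{-p_0}$. Here $c_{\mathrm b}$ is the classical tail constant in \eqref{eq:wong}, and
\[
\Omega(z)=y^{-d}\Big(\frac{e^{g(z,z)}}{2y}\Big)^{d(p_0-1)},\qquad L_z=\int_Ie^{\beta\rho K(z,x)}\nu(dx).
\]
\end{enumerate}
For $d=2$, we have $\Lambda(A>L^\theta)=c_\partial c_{\mathrm a}^{p}\,\Gamma(p_0-p)/\Gamma(p_0)$ and $c_*=c_\partial c_{\mathrm a}^{p_0}/\Gamma(p_0)$.
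\end{theo}

\begin{coro}\label{cor}
For $p>0$ and $q\ge0$, the moment $\E[\mu(Q)^p\nu(I)^{-q}]$ is finite if and only if $p<\min\big(\frac{\sigma+\beta q}{\gamma},\frac{2d}{\gamma^2}\big)$.
\end{coro}

This follows by taking $\theta=q/p$. For $d=2$ the threshold is $\min(\frac2{\gamma^2}+\frac q2,\frac4{\gamma^2})$. Huang~\cite{Hua25} proved finiteness below it and sharpness of the bound $4/\gamma^2$. He conjectured that the whole threshold is sharp, with divergence at the threshold itself.

We do not treat quotients at $\gamma=2$, or second-order terms. For $d\ge3$ we have only the probabilistic expression \eqref{eq:goldie} for $C_{\gamma,d}$.

\subsection{Relation to earlier approaches}
The proof in~\cite{HL} adapts the localization trick of Rhodes and Vargas~\cite{RV19} and relies on a radial decomposition specific to the plane. We use instead Goldie's implicit renewal theory~\cite{Gol}. Barral and Jin~\cite{BJ} applied it to exact-scaling chaos on an interval, and the branching analogues of our problem are treated in~\cite{JO,BK}.

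To change the kernel we use Kahane's interpolation formula~\cite{Kah}. Wong~\cite{Won} introduced it to tail problems, under a decomposition hypothesis on $g$, and Huang~\cite{Hua25} applied it to non-convex functions of several masses. We combine it with Gronwall's lemma, so that only the supremum norm of the change of kernel matters.

The explicit constants rest on the exact laws of Remy~\cite{Rem} and of Ang, Remy and Sun~\cite{ARS}. For flat chaos, Wong~\cite{Won} suggested heuristically that critical tails arise by exchanging the limits $\gamma\uparrow2$ and $t\to\infty$. In our setting a uniform error bound justifies this exchange.

\subsection{Structure of the paper}
Section~\ref{sec:back} collects the tools and Section~\ref{sec:strat} outlines the argument. Section~\ref{sec:local} shows that tails are almost additive over subcubes. Section~\ref{sec:exact} treats exact kernels and Section~\ref{sec:gen} general ones. Section~\ref{sec:two} computes $\Lambda$ in dimension two and handles $\gamma=2$. Section~\ref{sec:quot} proves Theorem~\ref{th:quot}. Except in Section~\ref{sub:crit} and the appendix, $\gamma$ is subcritical.

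\section{Mathematical background}\label{sec:back}

\subsection{Gaussian multiplicative chaos}
The field is indexed by compactly supported measures of finite logarithmic energy, so it has a trace on $\partial D$. Chaos measures are limits in probability of mollified exponentials. They do not depend on the mollification~\cite{Sha}, so we may mollify in any $C^1$ coordinates. We use three classical facts.
\begin{itemize}
\item The kernel $-\ln|z-w|+c$ is positive definite on a small ball for every $c$, and on any given ball for large $c$~\cite[Section~2.2]{Won}. By reflection, the same holds for the \emph{exact kernels} $\KC+g_0$, with $g_0$ constant.
\item The bulk mass of a cube inside $D$ has finite moments of every real order below $p_0$. The boundary mass of a cube has finite moments of every real order below $n/\beta^2=\sigma/\beta$~\cite{RV14}.
\item Let $M$ be the chaos with parameter $\gamma$ and kernel $-\ln|z-w|+c$ in $\R^d$. There is $c_{\mathrm b}=c_{\mathrm b}(\gamma,d)>0$ such that, for bounded open $W$~\cite[Theorem~1.1]{Won},
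\begin{equation}\label{eq:wong}
\lim_{t\to\infty}t\,\P[M(W)^{p_0}>t]=c_{\mathrm b}\,e^{d(p_0-1)c}|W| .
\end{equation}
\end{itemize}

We write $m(S)=(\mu(S),\nu(S\cap\partial D))$. For a pair $m=(A,L)$ we put
\[
a=\gamma^{-1}\ln A,\qquad b=\beta^{-1}\ln L,\qquad\|m\|=e^{\max(a,b)} .
\]
For $Y\ge0$ let $[Y]=\sup_{t>0}t\P[Y>t]$ and $[Y]_\infty=\limsup_{t\to\infty}t\P[Y>t]$. With $\chi(x)=\min(1,x^2)$,
\begin{equation}\label{eq:chi}
\P[Y>t]\le\E\chi(Y/t)\le2[Y]/t,\qquad\limsup_{t\to\infty}t\,\E\chi(Y/t)\le2[Y]_\infty .
\end{equation}
The constants $c,C>0$ may change from line to line.

\subsection{Exact scaling}
In the subcritical range $\beta<\gamma$ and $\beta<\sigma<\rho$, and for $d\ge3$ also $\gamma<\sigma$. Let
\[
\zeta(s)=(\beta+\sigma)s-s^2=n+(s-\beta)(\sigma-s).
\]
Consider an exact kernel, and let $S'$ be the image of $S$ under a dilation of ratio $\lambda<1$ and a horizontal translation. The dilation adds $-2\ln\lambda$ to the kernel. Since $d+\gamma^2/2=\gamma(\beta+\sigma)$ and $n+\beta^2=\beta(\beta+\sigma)$, we get
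\begin{equation}\label{eq:scale}
(a,b)(S')\overset{\text{law}}=(a,b)(S)+(\xi,\xi),\qquad\E e^{s\xi}=\lambda^{\zeta(s)},
\end{equation}
where $\xi$ is an independent Gaussian variable.

\subsection{Comparison of kernels}
Call $F:(0,\infty)^k\to(0,\infty)$ \emph{tame} if $\ln F$ is Lipschitz in the variables $\ln m_i$.

\begin{lemm}\label{le:comp}
Let $m=(m_1,\dots,m_k)$ and $m'$ be positive finite bulk or boundary masses with the same sets, weights and parameters $\gamma_i$. Suppose that the two covariances differ by at most $\kappa$ near these sets. Let $F$ be tame.
\begin{enumerate}
\item[(a)] We have $\E F(m')\le Ce^{C\kappa}\E F(m)$.
\item[(b)] Suppose that $\kappa\le1$ and $\E F(m)<\infty$. If a $C^2$ function $\phi$ and its derivatives of order at most two in the $\ln m_i$ are bounded by $F$, then $|\E\phi(m')-\E\phi(m)|\le C\kappa\,\E F(m)$.
\end{enumerate}
The constant $C$ depends only on $k$, the Lipschitz constant and a bound on the $\gamma_i$.
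\end{lemm}

\begin{proof}
Call $G>0$ regular if its first two derivatives in the $\ln m_i$ are bounded by $CG$. Let $G$ be regular and bounded. Mollify both fields, take them independent, and let $m^t$ be the masses of $\sqrt{1-t}X+\sqrt tX'$. Gaussian integration by parts gives
\[
\frac d{dt}\E G(m^t)=\frac12\sum_{i,j}\gamma_i\gamma_j\,\E\Big[\partial_{ij}G(m^t)\iint(K'-K)\,dm_i^t\,dm_j^t\Big].
\]
The right side is at most $C\kappa\,\E G(m^t)$ in absolute value. Hence
\begin{equation}\label{eq:gron}
e^{-C\kappa}\E G(m)\le\E G(m')\le e^{C\kappa}\E G(m).
\end{equation}
Bounded convergence removes the mollification, and any truncation of the sets or weights. For unbounded $G$, apply \eqref{eq:gron} to $G/(1+G/N)$, which is regular uniformly in $N$, and let $N\to\infty$.

Convolving $F$ in the variables $\ln m_i$ gives a regular $G$ with $F\le G\le CF$. This proves (a). For (b), apply \eqref{eq:gron} to $2G+\phi$ and to $2G$, and subtract.
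\end{proof}

Suppose that two groups of masses live on sets at distance at least $\eta$. Their cross-covariance is then at most $C+2|\ln\eta|$ in absolute value. By (a), replacing the groups by independent copies changes the expectation of a tame function by a factor at most $C\eta^{-C}$, in either direction. We call this \emph{decorrelation}.

\subsection{Two exact laws in the disk}
Let $d=2$ and $\gamma<2$, and let $X$ have covariance $-\ln|z-w||1-z\overline w|$ on the closed unit disk. Since $|1-z\overline w|^2=|z-w|^2+(1-|z|^2)(1-|w|^2)$, this kernel has the form \eqref{eq:K}, with $g(v,v)=0$ on the circle. The area measure $\lim\epsilon^{\gamma^2/2}e^{\gamma X_\epsilon}dz$ of Liouville theory is $(1+|z|)^{-\gamma^2/2}\mu(dz)$.

Let $L$ be the total boundary mass. The Fyodorov--Bouchaud formula, proved by Remy~\cite{Rem}, states that
\begin{equation}\label{eq:FB}
L\overset{\text{law}}=\frac{2\pi}{\Gamma(1-\gamma^2/4)}\,\cG_1^{-\gamma^2/4}.
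\end{equation}
For $0<s<\sigma$, let $A_s=\int|z|^{-\gamma\alpha}(1+|z|)^{-\gamma^2/2}\mu(dz)$ with $\alpha=\beta+\sigma-s$. Then for all measurable $\psi\ge0$,
\begin{equation}\label{eq:FZZ}
\E\big[L^{2s/\gamma}\psi(A_s/L^2)\big]=\E\big[L^{2s/\gamma}\big]\;\E\,\psi\Big(\frac1{4\sin(\pi\gamma^2/4)\,\cG_{2s/\gamma}}\Big).
\end{equation}
This is~\cite[Theorem~1.2]{ARS}, on the area of the disk with unit boundary length and a bulk insertion $\alpha\in(\frac\gamma2,\frac\gamma2+\frac2\gamma)$. We have placed the insertion at the center of the disk and integrated out the zero mode, which produces the factor $L^{2s/\gamma}$.

\section{Strategy of the proof}\label{sec:strat}
This section is heuristic and is not used later. A Carleson cube contains about $\eta^{-n}$ Carleson cubes of side $\eta$. By \eqref{eq:scale}, their total contribution to the moment of order $s$ of $\|m\|$ is about $\eta^{\zeta(s)-n}$. All scales contribute equally when $s=\sigma$, so $\sigma$ should be the tail exponent.

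A large mass should come from a single subcube. The tail is then almost additive over subcubes, and exact scaling turns additivity into a renewal equation. Additivity also lets us freeze the kernel on each small cube.

A large quotient $A/L^\theta$ can come from a peak on the boundary, with exponent $\sigma/(\gamma-\beta\theta)$, or from an interior peak, with exponent $p_0$. The two exponents agree at $\theta_c$. In that case peaks at all intermediate distances from the boundary contribute, which gives the logarithm.

\section{Reduction to local estimates}\label{sec:local}
In this section $Q=I\times[0,\ell]$ is a Carleson cube of $\HH$, and we only assume that $K-\KC$ is bounded near $Q$. A \emph{gauge of degree} $s\in(0,\sigma]$ is one of the two functions
\[
H(m)=\|m\|^s,\qquad H(m)=H_s(m):=e^{\rho a-(\rho-s)b}=A^{p_0}L^{-(\rho-s)/\beta}.
\]
Gauges are tame, uniformly in $s$, and nondecreasing in $A$. They are multiplied by $e^{su}$ when $a$ and $b$ both increase by $u$.

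\subsection{One large subcube}
\begin{lemm}\label{le:jump}
Let $Q_i\subset Q$ be distinct Carleson cubes from a grid of mesh $\eta$. Let $m_i$ consist of the bulk mass of a subset of $Q_i$ and the boundary mass of $Q_i$. For every gauge $H$, with $C$ independent of $\eta$,
\[
\P\Big[H\Big(\sum_im_i\Big)>t\Big]\le\sum_i\P[H(m_i)>t/C]+C\eta^{-C}\max_i\big(\E\chi(H(m_i)/t)\big)^2 .
\]
\end{lemm}

\begin{proof}
Sort the cubes by parity into $2^n$ classes of cubes at mutual distance at least $\eta$. On the event considered, the sum over some class has gauge larger than $t/C$. Look at the coordinate $A$ of this sum if $H=H_s$, and at the coordinate realizing $\|\cdot\|$ otherwise. If one cube carries half of it, then $H(m_i)>t/C$ for that cube. Otherwise two cubes each carry a fraction at least $c\eta^n$, so both have $H(m_i)>c\eta^Ct$. A union bound, decorrelation and \eqref{eq:chi} finish the proof.
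\end{proof}

\subsection{A priori bounds}
\begin{lemm}\label{le:apriori}
The mass $\mu(Q)$ is almost surely finite. Moreover:
\begin{enumerate}
\item[(i)] $[\mu(Q\cap\{y\ge\eta\})^{p_0}]\le C\eta^{-C}$;
\item[(ii)] for every gauge of degree $s\in(\beta,\sigma)$ and every Carleson cube $Q'\subset Q$ of side $\eta$, we have $[H(m(Q'))]\le C_s\eta^{\zeta(s)}$.
\end{enumerate}
\end{lemm}

\begin{proof}
By Lemma~\ref{le:comp}(a) and \eqref{eq:chi}, we may assume that the kernel is exact. Let $W$ be the upper half of $Q$. Then $Q$ is the union over $k\ge0$ of $2^{kn}$ copies of $W$ scaled by $2^{-k}$. For $\beta<s<\min(\gamma,\sigma)$, subadditivity gives
\[
\E\mu(Q)^{s/\gamma}\le\sum_k2^{k(n-\zeta(s))}\E\mu(W)^{s/\gamma}<\infty .
\]
Next, $[\mu(W)^{p_0}]<\infty$ by \eqref{eq:wong} and Lemma~\ref{le:comp}(a). Scaling and a union bound over $C\eta^{-n}$ copies of $W$ give (i).

By \eqref{eq:scale} it suffices to prove (ii) for $Q'=Q$. Fix an integer $N$, and let
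\[
Y_k=H_s\big(\mu(Q\cap\{y\ge N^{-k}\ell\}),\nu(I)\big).
\]
These variables increase to $Y_\infty=H_s(m(Q))<\infty$. By decorrelation, (i) and the negative moments of $\nu(I)$, we have $[Y_1]\le C_N$.

The set defining $Y_{k+1}$ is the union of the set defining $Y_1$ and of $N^n$ scaled copies of the set defining $Y_k$. Lemma~\ref{le:jump} and \eqref{eq:scale} give
\[
t\,\P[Y_{k+1}>t]\le C_N+CN^{n-\zeta(s)}[Y_k]+C_N[Y_k]\,\E\chi(e^{s\xi}Y_\infty/t).
\]
Since $\zeta(s)>n$, we can choose $N$ with $CN^{n-\zeta(s)}\le\frac14$. Then choose $t_0$ such that $C_N\E\chi(e^{s\xi}Y_\infty/t)\le\frac14$ for $t\ge t_0$. For $t\le t_0$ the left side is at most $t_0$. Hence $[Y_{k+1}]\le C+\frac12[Y_k]$, and $[Y_\infty]<\infty$.

Finally, $\|m\|>e^u$ implies that $b>u$ or $H_s(m)>e^{su}$. Since $\E\nu(I)^{s/\beta}<\infty$, this proves (ii) for the other gauge.
\end{proof}

Let $S$ be a union of $k$ cubes from a grid of mesh $\eta$. The two lemmas show that, for a gauge of degree $s\in(\beta,\sigma)$,
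\begin{equation}\label{eq:union}
\P[H(m(S))>t]\le Ck\,\eta^{\zeta(s)}t^{-1}+C\eta^{-C}t^{-2}.
\end{equation}

\subsection{Almost additivity of the tail}
Let $\cT$ be the set of $C^2$ functions $\phi$ on $[0,\infty)^2$ that vanish near the origin and satisfy $\phi(A,L)=\phi(A\wedge C,L\wedge C)$ for some $C$. Such functions are bounded and Lipschitz, and their first two derivatives in $(a,b)$ are bounded. Let $\cT_0\subset\cT$ consist of those supported in some set $\{A\ge c,\ L\le C\}$. Put
\[
\phi_{u,r}(A,L)=\phi(e^{-\gamma(u+r)}A,e^{-\beta u}L).
\]
We consider two cases:
\[
\text{(I)}\quad\phi\in\cT\text{ and }r=0;\qquad\qquad\text{(II)}\quad\phi\in\cT_0\text{ and }r\ge0 .
\]
Case (II) is needed only for the quotients.

\begin{lemm}\label{le:add}
Fix $N\ge2$, and let $Q_1,\dots,Q_{N^n}$ be the Carleson cubes of side $\ell/N$ whose bases tile $I$. In both cases there are $C,\delta>0$, independent of $r$, such that for $u\ge0$,
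\[
\E\Big|\phi_{u,r}(m(Q))-\sum_j\phi_{u,r}(m(Q_j))\Big|\le Ce^{-(\sigma+\delta)u-\rho r}.
\]
\end{lemm}

\begin{proof}
We fix $\epsilon>0$ and $s\in(\beta,\sigma)$ at the end. Let $t=e^{su+\rho r}$. In case (I), take $H=\|\cdot\|^s$ and call a set $S$ \emph{heavy} if $\|m(S)\|>ce^u$. In case (II), take $H=H_s$ and call $S$ heavy if $\mu(S)>ce^{\gamma(u+r)}$ and its boundary mass is below $e^{\beta u}/c$. The small constant $c$ may decrease along the proof. We use four observations.
\begin{itemize}
\item $\phi_{u,r}(m(S))=0$ unless $S$ is heavy.
\item If a heavy set is cut into a bounded number of pieces, then one piece is heavy.
\item A heavy set with a nontrivial base has $H(m(S))>ct$.
\item By Lemma~\ref{le:apriori}(i), a subset of $Q\cap\{y\ge\eta\}$ is heavy with probability at most $C\eta^{-C}e^{-\rho(u+r)}$.
\end{itemize}
In particular each term has expectation $O(1/t)$, so we may assume that $u$ is large. The last observation disposes of the event that $Q\setminus\bigcup_jQ_j$ is heavy. Off this event, the difference vanishes unless some $Q_j$ is heavy.

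Let $B_j=\{\|m(Q\setminus Q_j)\|>e^{(1-\epsilon)u}\}$. Suppose that $Q_j$ is heavy and $B_j$ fails. Then the terms of index $i\ne j$ vanish, and the difference is at most $Ce^{-\beta\epsilon u}$ because $\phi$ is Lipschitz. This event contributes at most $Ce^{-\beta\epsilon u}/t$.

It remains to bound $\P[Q_j\text{ heavy},B_j]$. Tile the base of $Q_j$ by a grid of mesh $\eta\asymp e^{-\epsilon u}$. Cut $Q_j$ into the upper part $\{y\ge\eta\}$, the \emph{edge} formed by the grid cubes touching its lateral faces, and the \emph{core} formed by the other grid cubes. One of the three is heavy, and the upper part is covered by the last observation.

The edge consists of $O(\eta^{1-n})$ cubes, and $\zeta(s)\ge n-\frac12$. By \eqref{eq:union}, it is heavy with probability at most $C\eta^{1/2}t^{-1}+C\eta^{-C}t^{-2}$.

The core is at distance $\eta$ from $Q\setminus Q_j$, and it lies in the Carleson cube with the same base. By decorrelation and Lemma~\ref{le:apriori}(ii),
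\[
\P[\text{core heavy},B_j]\le C\eta^{-C}t^{-1}e^{-s(1-\epsilon)u}.
\]

Altogether the expectation is at most
\[
Ce^{-\rho r}\big(e^{-(\rho-C_0\epsilon)u}+e^{-(s+\beta\epsilon)u}+e^{-(s+\epsilon/2)u}+e^{-(2s-C_0\epsilon)u}\big),
\]
where $C_0$ does not depend on $\epsilon$ or $s$. Choose $\epsilon$ small, and then $s$ close to $\sigma$. All four exponents then exceed $\sigma$.
\end{proof}

\section{The tail measure in the exact scale-invariant case}\label{sec:exact}

\begin{prop}\label{pr:exact}
There is a measure $\Lambda$ as in Theorem~\ref{th:joint} such that, for the kernel $\KC+g_0$, in cases (I) and (II) and for $u\ge0$,
\[
\big|e^{\sigma u+\rho r}\E\phi_{u,r}(m(Q))-|I|\,e^{\rho r}\Lambda^{g_0}(\phi_{0,r})\big|\le Ce^{-\delta u}.
\]
Here $C,\delta>0$ do not depend on $r$, and
\[
\Lambda^{g_0}(\phi)=e^{\sigma^2g_0/2}\int\phi\big(e^{-\gamma^2g_0/2}A,e^{-\beta^2g_0/2}L\big)\,d\Lambda .
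\]
\end{prop}

\begin{proof}
Let $\Phi(u)=e^{\sigma u+\rho r}\E\phi_{u,r}(m(Q))$ and $\Delta=\sigma-\beta$. By Lemma~\ref{le:apriori}(ii), $|\Phi(u)|\le C_se^{(\sigma-s)u}$ for all $u\in\R$ and $s\in(\beta,\sigma)$.

Take $N=2$ in Lemma~\ref{le:add}. By \eqref{eq:scale}, the $2^n$ subcubes contribute $2^n\E[e^{\sigma\xi}\Phi(u-\xi)]$. Since $\zeta(\sigma)=n$, this equals $\E\Phi(u-J)$, where $J$ is Gaussian with mean $\Delta\ln2$ and variance $2\ln2$. After decreasing $\delta$, we obtain the renewal equation
\begin{equation}\label{eq:renewal}
\Phi(u)=\E\Phi(u-J)+\mathcal E(u),\qquad|\mathcal E(u)|\le Ce^{-\delta|u|}.
\end{equation}
Write $\widehat\Phi(z)=\int e^{-zu}\Phi(u)\,du$ and $k(z)=\E e^{-zJ}=2^{z(z-\Delta)}$. For small $x_0=\operatorname{Re}z>0$ we have $|k(z)|<1$ and $\widehat\Phi=\widehat{\mathcal E}/(1-k)$. The function $k$ has Gaussian decay on vertical lines, so Fourier inversion gives
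\[
\Phi(u)-\mathcal E(u)=\frac1{2\pi i}\int_{\operatorname{Re}z=x_0}e^{zu}\,\frac{\widehat{\mathcal E}(z)k(z)}{1-k(z)}\,dz .
\]
A zero $z=x+iy$ of $1-k$ satisfies $y^2=x(x-\Delta)$ and $y(2x-\Delta)\in\frac{2\pi}{\ln2}\mathbb Z$. If $\delta'<\delta$ is small and $-\delta'\le x\le x_0$, this forces $z=0$. Moving the contour to $\operatorname{Re}z=-\delta'$ yields
\begin{equation}\label{eq:residue}
\Phi(u)=\frac1{\Delta\ln2}\int_\R\mathcal E+O(e^{-\delta'u}),\qquad u\ge0 .
\end{equation}
On this line $|1-k|$ is bounded below uniformly for $\Delta$ in a bounded subset of $[0,\infty)$. So the error term in \eqref{eq:residue} is also uniform as $\Delta\downarrow0$, provided that the bound on $\mathcal E$ for $u\ge0$ is uniform. For $u\le0$, boundedness of $\mathcal E$ suffices here.

In case (I), the limit of $\Phi$ is a positive linear functional of $\phi$. Also $\P[\|m(Q)\|>e^u]\le Ce^{-\sigma u}$, so no mass escapes to infinity. The limit is therefore given by a measure, which is homogeneous by construction.

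By \eqref{eq:scale} and dominated convergence, this measure is proportional to $|I|$. We call it $|I|\Lambda$ when $g_0=0$. Increasing $g_0$ by $\tau$ adds $(G-\gamma\tau/2,\,G-\beta\tau/2)$ to $(a,b)$, where $G$ is an independent centered Gaussian of variance $\tau$. This gives the formula for $\Lambda^{g_0}$. In case (II), the limit is identified by applying case (I) to $\phi_{0,r}$.
\end{proof}

Set $C_{\gamma,d}=\Lambda(A>1)$. Apply \eqref{eq:residue} to a function $\phi$ of $A$ alone, with $g_0=0$. Fubini's theorem, justified by Lemma~\ref{le:add}, gives
\begin{equation}\label{eq:goldie}
C_{\gamma,d}=\frac{\E\big[\mu(Q)^{\sigma/\gamma}-\sum_{j=1}^{2^n}\mu(Q_j)^{\sigma/\gamma}\big]}{\sigma(\sigma-\beta)\,|I|\ln2}.
\end{equation}
For $d\ge3$ we have $\sigma/\gamma>1$, so $C_{\gamma,d}>0$. For $d=2$ and $\gamma=\sqrt2$, the numerator is the mean mass $|I|\ln2$ of the upper half of $Q$. Thus $C_{\sqrt2,2}=1$, an independent check of \eqref{eq:const}.

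Proposition~\ref{pr:exact}, scaling and Lemma~\ref{le:comp}(a) also give, whenever $K-\KC$ is bounded near $Q$,
\begin{equation}\label{eq:weak}
\big[\|m(Q')\|^\sigma\big]\le C|I'|\qquad\text{for all Carleson cubes }Q'\subset Q\text{ with base }I'.
\end{equation}

\section{Extension to general kernels and domains}\label{sec:gen}
We now prove \eqref{eq:joint}. Fix the weights $f,h$ and a compact neighborhood $U_0\subset U$ of their supports. Write $m_{f,h}(S)=(\mu(f\one_S),\nu(h\one_S))$, and let $\Lambda_v(\phi)$ be the integrand on the right of \eqref{eq:joint}.

Let $v\in U\cap\partial D$. After a rigid motion, $v=0$ and $D$ is locally the region above the graph of a $C^1$ function $\varphi$ with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. A \emph{curved cube} centered at $v$ is the image $T$ of $[-\frac\ell2,\frac\ell2]^n\times[0,\ell]$ under $(x,y)\mapsto(x,y+\varphi(x))$.

This map preserves volume. As $\ell\to0$, it distorts distances, the distance to the boundary and surface area by factors tending to $1$. So, up to factors $e^{\pm\kappa}$, the masses in $T$ are those of a flat cube with a kernel within $\kappa$ of $\KC+g(v,v)$, where $\kappa\to0$ with $\ell$.

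\subsection{Discarding a small part of the boundary}
We claim that, for compact $S\subset U_0$,
\begin{equation}\label{eq:thin}
\big[\|m(S)\|^\sigma\big]_\infty\le C\,|S\cap\partial D| .
\end{equation}
A compact subset of $D$ contributes nothing, because its mass has moments of order larger than $\sigma/\gamma$. Cover a neighborhood of $U_0\cap\partial D$ by finitely many fixed curved cubes. In each of them, take the grid cubes of side $\eta$ that meet $S$. Since $S$ is compact, the total area of their bases has limit at most $C|S\cap\partial D|$ as $\eta\to0$. The rest of $S$ is at positive distance from $\partial D$. Lemma~\ref{le:jump} and \eqref{eq:weak} now give \eqref{eq:thin}.

By \eqref{eq:thin} with $S=U_0$, the rescaled laws are bounded away from the origin and tight at infinity. It therefore suffices to prove \eqref{eq:joint} for $\phi\in\cT$. For small $\tau$,
\begin{equation}\label{eq:pert}
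|\phi_u(m+m')-\phi_u(m)|\le C\one_{\{\|m'\|>\tau e^u\}}+C\tau^\beta\one_{\{\|m\|>ce^u\}} .
\end{equation}
So deleting a part of $S$ from the weights changes the limit points of $e^{\sigma u}\E\phi_u(m_{f,h}(U_0))$ by at most $C\inf_\tau(\tau^{-\sigma}|S\cap\partial D|+\tau^\beta)$. This tends to $0$ with $|S\cap\partial D|$.

\subsection{Freezing the kernel}
Let $v$ be a continuity point of $f$ and $h$, and let $T$ be a curved cube centered at $v$. We claim that, as its side tends to $0$,
\begin{equation}\label{eq:freeze}
\limsup_{u\to\infty}\Big|e^{\sigma u}\E\phi_u(m_{f,h}(T))-\int_{T\cap\partial D}\Lambda_{v'}(\phi)\,dv'\Big|=o(|T\cap\partial D|).
\end{equation}
First flatten $T$ and replace $f,h$ by $f(v),h(v)$. Since $\phi$ is Lipschitz, \eqref{eq:weak} shows that this costs $o(|T\cap\partial D|)$. Next replace the kernel by $\KC+g(v,v)$. By Lemma~\ref{le:comp}(b) with $F=C\chi(e^{-\sigma u}\|m\|^\sigma)$ and \eqref{eq:weak}, this costs $C\kappa|T\cap\partial D|$. Proposition~\ref{pr:exact} and the continuity of $v'\mapsto\Lambda_{v'}(\phi)$ at $v$ prove the claim.

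\subsection{Summing over the boundary}
Fix $\epsilon>0$. By Vitali's covering theorem, there are finitely many curved cubes $T_i\subset U_0$ with the following properties. Their bases are disjoint and cover the boundary part of the supports up to measure $\epsilon$. For each of them, the left side of \eqref{eq:freeze} is at most $\epsilon|T_i\cap\partial D|$.

Deleting parts at positive distance from $\partial D$ affects no limit point, so we may truncate the $T_i$ to make them disjoint compact sets. By decorrelation, two of the $\|m(T_i)\|$ exceed $\tau e^u$ with probability $O(e^{-2\sigma u})$, for each fixed $\tau$. With \eqref{eq:pert} this gives
\[
\E\phi_u\Big(\sum_im_{f,h}(T_i)\Big)=\sum_i\E\phi_u(m_{f,h}(T_i))+o(e^{-\sigma u}).
\]
The closure of the uncovered part of the supports meets $\partial D$ in measure at most $\epsilon$. Letting $\epsilon\to0$ proves \eqref{eq:joint} in the subcritical range.

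By homogeneity, $\Lambda(A>x)=C_{\gamma,d}\,x^{-\sigma/\gamma}$. The limit in Theorem~\ref{th:bulk} follows.

\section{Expression of the tail profile constant in dimension two}\label{sec:two}

\subsection{The subcritical case}
We work in the disk. Let $B_s$ be the contribution of $\{|z|\le1-\epsilon\}$ to $A_s$. For $0<p<2s/\gamma$, decorrelation and \eqref{eq:FB}--\eqref{eq:FZZ} give
\begin{equation}\label{eq:inner}
\E B_s^p\le C_\epsilon\,\frac{\E[A_s^pL^{2s/\gamma-2p}]}{\E[L^{2s/\gamma-2p}]}<\infty .
\end{equation}
Fix $s_0\in(\sigma/2,\sigma)$, so that $B_{s_0}^{1/\gamma}$ has a moment of order $\sigma$. Let $A_*=\int(1+|z|)^{-\gamma^2/2}\mu(dz)$. For $s\in(s_0,\sigma)$,
\begin{equation}\label{eq:sand}
A_*\le A_s\le(1-\epsilon)^{-\gamma(\beta+\sigma)}A_*+B_{s_0}.
\end{equation}
If $e^{\sigma u}\P[Y>e^u]\to c$, then $(\sigma-s)\E Y^s\to\sigma c$ as $s\uparrow\sigma$. So \eqref{eq:joint} implies, for $x>0$,
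\[
\lim_{s\uparrow\sigma}(\sigma-s)\,\E\big\|(2^{\gamma^2/2}xA_*,L)\big\|^s=2\pi\sigma\,\Lambda\big(\|(xA,L)\|>1\big).
\]
By \eqref{eq:sand}, with $\epsilon$ arbitrarily small, the limit is unchanged if $A_*$ is replaced by $A_s$. On the other hand, \eqref{eq:FZZ} gives
\[
\E\big\|(2^{\gamma^2/2}xA_s,L)\big\|^s=\E[L^{2s/\gamma}]\;\E\max\big(xc_{\mathrm a}/\cG_{2s/\gamma},1\big)^{s/\gamma},
\]
and \eqref{eq:FB} gives $(\sigma-s)\E L^{2s/\gamma}\to2\pi\sigma c_\partial$. Therefore
\[
\Lambda\big(\|(xA,L)\|>1\big)=c_\partial\,\E\max\big(xc_{\mathrm a}/\cG_{4/\gamma^2},1\big)^{2/\gamma^2}.
\]
The measure described in Theorem~\ref{th:joint} satisfies the same identity. By homogeneity, the two measures agree on the complements of all rectangles $[0,A_0]\times[0,L_0]$, so they are equal. In particular
\[
C_{\gamma,2}=c_\partial\,c_{\mathrm a}^{2/\gamma^2}\,\Gamma(2/\gamma^2)/\Gamma(4/\gamma^2),
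\]
which is \eqref{eq:const} by Euler's reflection formula.

\subsection{The critical case}\label{sub:crit}
A hat denotes division of a mass by $2-\gamma$.

\emph{Step 1: existence of the critical measures.} For a logarithmic kernel with smooth remainder, $\widehat\mu$ and $\widehat\nu$ converge locally in probability as $\gamma\uparrow2$. The limits charge every open set and no fixed Lebesgue-null set~\cite{APS,Pow}.

We extend this to continuous remainders by comparison, in the spirit of~\cite{JS}. Locally, in the bulk or in an arclength coordinate on the boundary, the kernel is a multiple of $K_1=k+\tilde g$, with $k=-\ln|z-w|$ and $\tilde g$ continuous. For an even mollifier $\varpi$, let
\[
K_2=K_1*(\varpi\otimes\varpi)+(k-k*\varpi*\varpi)=k+\tilde g*(\varpi\otimes\varpi).
\]
The bracket has a nonnegative Fourier transform, so $K_2$ is positive definite. It has a smooth remainder and is uniformly as close to $K_1$ as we wish.

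Let $m_1,m_2$ be the normalized masses of a nonzero continuous test function $f\ge0$ for two values of $\gamma$. Apply Lemma~\ref{le:comp}(b), with $F$ constant, to $x^2/(1+x^2)$ at $x=\ln(m_1/m_2)$. It shows that the logarithms of the normalized masses are Cauchy in probability for $K_1$ too. So the critical measures exist. Lemma~\ref{le:comp} and \eqref{eq:scale} pass to the limit, first for continuous weights supported away from $\partial D$ in the bulk, and then by approximation.

\emph{Step 2: a uniform error bound.} Let $Q$ carry the kernel $\KC$, and let $W$ be its upper half. Since $A_*\le A_s$, the formulas \eqref{eq:FB}, \eqref{eq:FZZ} and \eqref{eq:inner} bound the normalized masses in the disk uniformly in $\gamma$. We transfer these bounds to $Q$ by Lemma~\ref{le:comp}(a). For each $s<1$ and all $\gamma$ close to $2$, this gives
\[
\E\|\widehat m(Q)\|^s\le C_s,\qquad\E\,\widehat\mu(W)^{3/(2\gamma)}\le C .
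\]
Thus Lemma~\ref{le:apriori} holds uniformly for $\widehat m$, with $\rho$ replaced by $3/2$ in (i), and for the gauge $\|\cdot\|^s$ with any fixed $s<1$ in (ii).

Case (I) of Lemma~\ref{le:add} uses nothing more, and one value of $s$ serves for all $\gamma$ near $2$. By the uniformity in \eqref{eq:residue}, for $\phi\in\cT$ and $u\ge0$,
\begin{equation}\label{eq:unif}
\big|e^{\sigma u}\E\phi_u(\widehat m(Q))-|I|\,\widehat\Lambda(\phi)\big|\le Ce^{-\delta u},
\end{equation}
with $C,\delta$ independent of $\gamma$. The measure $\widehat\Lambda$ has the form given in Theorem~\ref{th:joint}, with parameters
\[
(2-\gamma)^{-4/\gamma^2}c_\partial\longrightarrow1,\qquad(2-\gamma)c_{\mathrm a}\longrightarrow1/\pi .
\]

\emph{Step 3: no mass escapes to the boundary.} Let
\[
\Psi_k(u)=e^{\sigma u}\,\E\min\big(1,e^{-\gamma u}\widehat\mu(Q\cap\{y\le2^{-k}\ell\})\big).
\]
Clearly $\Psi_k(u)\le e^{\sigma u}$. Since $\sigma/\gamma\to\frac12$, \eqref{eq:unif} gives $\Psi_0\le C$. Subadditivity and scaling give $\Psi_{k+1}(u)\le\E\Psi_k(u-J)$, with $J$ as in \eqref{eq:renewal}.

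Iterate this inequality until the first time $T_R$ at which the walk started at $u$, with steps $-J$, falls below $-R$. We get
\[
\Psi_k(u)\le e^{-\sigma R}+C\,\P[T_R>k].
\]
Since $\E J\ge0$, the last probability is at most its value for the centered walk, which tends to $0$. Hence $\Psi_k(u)\to0$ uniformly in $\gamma$. It follows that the critical mass of $Q$ is finite, and that $\widehat m(Q)$ converges in probability to the critical pair.

We may now let $\gamma\uparrow2$ in \eqref{eq:unif}. This proves case (I) of Proposition~\ref{pr:exact} at $\gamma=2$, with the announced $\Lambda$, and hence \eqref{eq:weak}. Section~\ref{sec:gen} uses only these two facts, Lemmas~\ref{le:comp} and~\ref{le:jump}, and an interior moment of order larger than $\sigma/\gamma=\frac12$. That moment is finite by Step 2 and Fatou's lemma. So \eqref{eq:joint} holds at $\gamma=2$, and $C_{2,2}=\pi^{-1/2}\Gamma(\frac12)=1$. Theorems~\ref{th:bulk} and~\ref{th:joint} are proved.

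\section{Tail profile of bulk/boundary quotients}\label{sec:quot}
In this section $(A,L)=m(Q)$, and $q_c=p_0\theta_c=(\rho-\sigma)/\beta$.

\subsection{Boundary peaks}
Let $F_{v,u}=\exp\big(-2\rho((a-v)_-+(b-u)_+)\big)$. This function is tame.

\begin{lemm}\label{le:two}
For all $u,v\in\R$ and all Carleson cubes $Q'\subset Q$ with base $I'$,
\[
\P[a(Q')>v,\ b(Q')\le u]\le\E F_{v,u}(m(Q'))\le C|I'|\,e^{-\rho v+(\rho-\sigma)u}.
\]
\end{lemm}

\begin{proof}
By Lemma~\ref{le:comp}(a) and scaling, we may take $Q'=Q$ with an exact kernel. We first bound the probability. For $v\ge u\ge0$, use case (II) of Proposition~\ref{pr:exact}, where the limit is bounded uniformly in $r$ because $\Phi(0)$ is. For $u\le0$, use Lemma~\ref{le:apriori}(ii) with $H_s$. For $v\le u$, use $\P[a>v]\le Ce^{-\sigma v}$. Summing over integer shifts of $u$ and $v$ then bounds $\E F_{v,u}$.
\end{proof}

It follows that $\Lambda(L=0)=0$. Now let $\theta<\theta_c$ and $t=e^{(\gamma-\beta\theta)u}$. Then $t^{-p}=e^{-\sigma u}$ and $\{Z>t\}=\{\gamma(a-u)>\beta\theta(b-u)\}$. Splitting according to the integer part of $u-b$, Lemma~\ref{le:two} gives
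\[
\P[Z>t,\ b<u-R]\le Ce^{-\sigma u}\sum_{j\ge R-1}e^{-\beta p_0(\theta_c-\theta)j}.
\]
The set $\{A>L^\theta,\ b\ge-R\}$ is bounded away from the origin. By homogeneity, its boundary is null for the limit measure. Apply Theorem~\ref{th:joint} to this set and let $R\to\infty$. Homogeneity also gives $\Lambda^{g_0}(A>L^\theta)=e^{\omega g_0}\Lambda(A>L^\theta)$, and this proves part (1) of Theorem~\ref{th:quot}.

The constant is positive because $\Lambda(A>0,L>0)>0$. For $d=2$ it equals $c_\partial\E(c_{\mathrm a}/\cG_{p_0})^p$, as stated.

\subsection{Interior peaks}
Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\epsilon_0,\infty)$. Put $k_\vartheta=\int\vartheta(x)e^{-x}dx\in[e^{-\epsilon_0},1]$.

\begin{lemm}\label{le:int}
Suppose either that $\psi\equiv1$ and $q>q_c$, or that $\psi\ge0$ is smooth with compact support and $q=q_c$. Then
\[
\lim_{x\to\infty}e^x\,\E\big[\psi(b)\,\vartheta(\ln(A^{p_0}L^{-q})-x)\big]=k_\vartheta c_{\mathrm b}\int_Q\Omega(z)\,\E\big[\psi(\beta^{-1}\ln L_z)L_z^{-q}\big]dz<\infty .
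\]
\end{lemm}

\begin{proof}
For $S\subset Q$ let $Y(S)=\mu(S)^{p_0}L^{-q}\one_{\{\psi(b)\ne0\}}$.

\emph{Step 1: the boundary layer.} We claim that $[Y(Q\cap\{y\le\eta\})]_\infty\le C\eta^c$ for $\eta=2^{-k}\ell$, $k\ge2$. If $\psi$ has compact support, changing $q$ only changes $Y$ by a bounded factor. So we may assume $q>q_c$. Choose $q'\in(q_c,q)$ with $s=\rho-\beta q'\in(\beta,\sigma)$.

Let $Q'$ be one of the $4^n$ subcubes of side $\ell/4$, and let $I''\subset I$ be the base of a subcube not adjacent to $Q'$. For $S=Q'\cap\{y\le\eta\}$,
\[
Y(S)\le H_s(m(S))\,\nu(I'')^{q'-q}.
\]
By \eqref{eq:union}, $[H_s(m(S))]_\infty\le C\eta^{\zeta(s)-n}$. Decorrelation, \eqref{eq:chi} and the negative moments of $\nu(I'')$ prove the claim.

With Lemma~\ref{le:apriori}(i) and decorrelation, this gives $[Y(Q)]<\infty$. As in \eqref{eq:pert}, deleting from the bulk a set $S$ with small $[Y(S)]_\infty$ changes the limit points by a small amount. It therefore suffices to prove the formula with $Q$ replaced by $W=Q\cap\{y\ge\eta\}$ in the bulk. From now on, constants may depend on $\eta$.

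\emph{Step 2: separating small cubes.} Tile $W$ by small cubes, and shrink each of them by the factor $1-\kappa$ to get disjoint cubes $W_i$. By decorrelation, Lemma~\ref{le:comp}(a) and \eqref{eq:wong}, the leftover set $S$ has $[Y(S)]_\infty\le C\kappa$. For $i\ne j$, decorrelation gives $\E(Y(W_i)Y(W_j))^{3/4}<\infty$. So the probability that both variables exceed $t$ is $O(t^{-3/2})$, and the contributions of the $W_i$ add up.

\emph{Step 3: one small cube.} Let $z_0$ be the center of $W_i$, at height $y_0$, and let $c_0=g(z_0,z_0)-\ln2y_0$. Let $G$ be the average of $X$ over a ball around $z_0$, so small that $\E[GX(x)]=K(z_0,x)+O(\kappa)$ on $I$. Let $V$ be the variance of $G$. The radius can be chosen independently of $z_0$, and before the tiling.

If the tiling is fine enough, there is an independent field $X_i$ on $W_i$ with kernel $-\ln|z-w|+c_0-V$. The field equal to $G+X_i$ on $W_i$ and to $X$ on $I$ then has covariance within $C\kappa$ of $K$. For this field, the bulk mass of $W_i$ is
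\[
e^{O(\kappa)}\,y_0^{-\gamma^2/2}e^{\gamma G-\gamma^2V/2}M_i,
\]
where $M_i$ is the chaos mass of $X_i$. Condition on $X$ and use \eqref{eq:wong} with dominated convergence. Up to $O(\kappa)|W_i|$, the limit for this field is
\[
k_\vartheta c_{\mathrm b}|W_i|\,y_0^{-d}e^{d(p_0-1)(c_0-V)}\,\E\big[e^{\rho G-dV}\psi(b)L^{-q}\big].
\]
By Girsanov's theorem, and since $\rho^2/2=dp_0$, this equals
\[
k_\vartheta c_{\mathrm b}|W_i|\,\Omega(z_0)\,\E\big[\psi(\beta^{-1}\ln L_{z_0})L_{z_0}^{-q}\big]+O(\kappa)|W_i| .
\]
By Lemma~\ref{le:comp}(b) with $F=C\chi(e^{-x}\mu(W_i)^{p_0}L^{-q})$, returning to the kernel $K$ costs $O(\kappa)|W_i|$. Sum over $i$ and let $\kappa\to0$.
\end{proof}

Taking $\psi\equiv1$ and $q=p_0\theta$, and letting $\epsilon_0\to0$, proves part (3) of Theorem~\ref{th:quot}.

\subsection{The transition}
Let $\theta=\theta_c$, so that $Z^{p_0}=H_\sigma(m(Q))$. Fix a smooth compactly supported $\psi\ge0$ with $\int\psi=1$. Let $\phi=\psi(b)\vartheta(\ln H_\sigma)$, which belongs to $\cT_0$, and put
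\[
\Phi(u,r)=e^{\sigma u+\rho r}\E\phi_{u,r}(m(Q)).
\]
Since $\phi_{u,r}=\psi(b-u)\vartheta(\ln H_\sigma-\sigma u-\rho r)$, we have
\begin{equation}\label{eq:line}
e^x\,\E\,\vartheta(p_0\ln Z-x)=\int_\R\Phi\Big(u,\frac{x-\sigma u}\rho\Big)du .
\end{equation}
By Lemma~\ref{le:two}, Lemma~\ref{le:apriori}(ii) and \eqref{eq:weak}, respectively,
\begin{equation}\label{eq:three}
\Phi(u,r)\le C\min(1,e^{cu},e^{\rho r})\qquad\text{for all }u,r\in\R .
\end{equation}

\emph{The exact kernel.} Suppose first that $K=\KC$ and $\operatorname{diam}Q\le\frac12$. By Proposition~\ref{pr:exact}, $\Phi(u,r)=|I|e^{\rho r}\Lambda(\phi_{0,r})+O(e^{-\delta u})$ for $u\ge0$, uniformly in $r\ge0$. By Lemma~\ref{le:int}, $\Phi(u,r)$ has a limit $\Phi(u,\infty)$ as $r\to\infty$. Exchanging the two limits gives
\[
\lim_{r\to\infty}e^{\rho r}\Lambda(\phi_{0,r})=k_\vartheta c',\qquad\Phi(u,\infty)=|I|k_\vartheta c'+O(e^{-\delta u}),
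\]
for some $c'\ge0$ independent of $\vartheta$.

\emph{Positivity of $c'$.} If $c'=0$, then $\Phi(u,\infty)$ is integrable in $u$, and Lemma~\ref{le:int} gives
\[
\int_Q\Omega(z)\,\E[L_z^{-q_c}]\,dz<\infty .
\]
We show that the integrand is at least $c/y$, which is a contradiction. Put $T=-\ln2y$ and $t(x)=-\ln(2|z-x|)\in[0,T]$ for $x\in I$. Let $B$ be a standard Brownian motion. The field $\sqrt2B_{t(x)}$ has covariance at most $-2\ln|x-x'|$. Kahane's convexity inequality~\cite{Kah} therefore gives $\E L_z^{-q_c}\ge c\,\E\widetilde L^{-q_c}$, where
\[
\widetilde L=\sum_{0\le j\le T}\ \sup_{t\in[j,j+1]\cap[0,T]}e^{\beta V_t},\qquad V_t=\sqrt2B_t+(2\rho-\beta-\sigma)t .
\]
Tilt the probability by $e^{-\beta q_cV_T}$, whose mean is $e^{-(\rho-\sigma)(\rho-\beta)T}$. Under the new law $V$ has drift $\sigma-\beta>0$, so $\widetilde Le^{-\beta V_T}$ is tight, uniformly in $T$. Hence
\[
\E L_z^{-q_c}\ge c\,y^{(\rho-\sigma)(\rho-\beta)}=c\,y^{\rho^2/2-1}.
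\]
Since $\Omega(z)$ is a constant times $y^{-\rho^2/2}$, the claim follows.

\emph{General kernels.} By homogeneity, $e^{\rho r}\Lambda^{g_0}(\phi_{0,r})\to k_\vartheta c'e^{\omega g_0}$. For continuous $g$, apply case (II) of Lemma~\ref{le:add}, with $N$ so large that $g$ oscillates by less than $\kappa$ on each $Q_j\times Q_j$. By Lemmas~\ref{le:comp}(b) and~\ref{le:two}, replacing $g$ by a constant on $Q_j$ changes its contribution to $\Phi$ by at most $C\kappa N^{-n}$. Proposition~\ref{pr:exact} then shows that
\[
\Phi(u,r)\longrightarrow k_\vartheta c'\int_Ie^{\omega g(v,v)}dv\qquad\text{as }u,r\to\infty .
\]
By \eqref{eq:three}, the integral in \eqref{eq:line} is equivalent to $x/\sigma$ times this limit. Letting $\epsilon_0\to0$ proves part (2) of Theorem~\ref{th:quot}, with $c_*=p_0c'/\sigma$.

For $d=2$, under $\Lambda$ the variable $b$ has density $\sigma c_\partial e^{-\sigma b}$, and $H_\sigma=e^{\sigma b}(c_{\mathrm a}/\cG_{p_0})^{p_0}$. Since $\P[\cG_{p_0}<x]\sim x^{p_0}/\Gamma(p_0+1)$ as $x\to0$, we get $c'=\sigma c_\partial c_{\mathrm a}^{p_0}/\Gamma(p_0+1)$. This is the stated value of $c_*$, and Theorem~\ref{th:quot} is proved.

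\appendix
\section{On the range of parameters in higher dimensions}\label{app}

\begin{prop}
If $d\ge3$ and $\sqrt2\le\gamma<\sqrt{2d}$, then $\P[\mu(Q)=\infty]>0$ for every Carleson cube $Q\subset U$.
\end{prop}

\begin{proof}
Let $\eta=2^{-k}\ell$ and $A_k=\mu(Q\cap\{\eta/2<y\le\eta\})$. Let $X_\eta$ be $\sqrt2$ times the cut-off at scale $\eta$ of a $\star$-scale invariant field on $\R^n$. Its covariance on $I$ is $-2\ln(|x-x'|\vee\eta)+O(1)$. Put
\[
\nu_k=\int_Ie^{\gamma X_\eta(x)-\frac{\gamma^2}2\E X_\eta(x)^2}dx .
\]

Consider the boxes of the layer lying above one parity class of grid cubes, whose centers we call $x_i$. On these boxes, $K$ is within $O(1)$ of the covariance of $X_\eta(x_i)+X_i(z)$, where the $X_i$ are independent with kernel $\ln(C\eta/|z-w|)$. For this field the mass is $\sum c_iB_i$. Here $c_i=\eta^{d-\gamma^2/2}e^{\gamma X_\eta(x_i)-\frac{\gamma^2}2\E X_\eta(x_i)^2}$, and the $B_i>0$ are independent of the $c_i$, with a common law that does not depend on $k$. For every $\lambda>0$,
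\[
\min\Big(1,\lambda\sum c_iB_i\Big)\ge\min\Big(1,\lambda\sum c_i\Big)\,\frac{\sum c_i\min(B_i,1)}{\sum c_i}.
\]
Apply Lemma~\ref{le:comp}(a) to both sides, and sum over the $2^n$ classes. This gives
\[
\E\min(1,\sqrt kA_k)\ge c\,\E\min\big(1,\sqrt k\,\eta^{1-\gamma^2/2}\nu_k\big).
\]

The right side stays bounded away from $0$. Indeed $\eta^{1-\gamma^2/2}\ge c$, and $\nu_k$ has a positive limit if $\gamma^2<n$~\cite{Kah}, while $\sqrt k\,\nu_k$ has one if $\gamma^2=n$~\cite{DRSV}. If $\gamma^2>n$, then $\nu_k=\eta^{(\gamma-\sqrt n)^2+o(1)}$ in probability~\cite{MRV}, and $1-\gamma^2/2+(\gamma-\sqrt n)^2<0$ because $n\ge2$ and $\gamma<\sqrt{2d}\le2\sqrt n$.

Thus $\E\min(k^{-1/2},A_k)\ge ck^{-1/2}$. If $\sum A_k$ were almost surely finite, the ratio
\[
\sum_{k\le N}\min(k^{-1/2},A_k)\Big/\sum_{k\le N}k^{-1/2}
\]
would tend to $0$ almost surely while staying in $[0,1]$. Its mean is at least $c$, a contradiction.
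\end{proof}

\end{document}
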